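\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\coef}{coef}

\begin{document}

\title[A short proof of weighted stationary phase]{A short proof of the higher-order weighted stationary phase formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKee, Sun and Ye proved an $n$th-order stationary phase expansion on a finite
interval, with boundary terms and with errors uniform in all parameters. We prove
it in three short steps, using only Taylor's theorem, integration by parts and the
Fresnel integral. The proof also removes two of their four error terms and their
hypothesis that the phase is large. Each of the two remaining error terms is attained.
\end{abstract}

\maketitle

\section{The theorem}

Write $e(t)=e^{2\pi it}$ and fix an integer $n\ge1$. Let $f\in C^{2n+3}[\alpha,\beta]$
be real, let $g\in C^{2n+1}[\alpha,\beta]$ be real or complex, and let $f'(\gamma)=0$
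with $\alpha<\gamma<\beta$. Suppose that there are positive parameters $M,N,T,U$,
with $M\ge\beta-\alpha$, and positive constants $C_\nu$ such that on $[\alpha,\beta]$
\begin{equation}\label{hyp}
|f^{(\nu)}|\le C_\nu\frac{T}{M^\nu},\qquad
f''\ge\frac{T}{C_2M^2},\qquad
|g^{(s)}|\le C_s\frac{U}{N^s}
\end{equation}
for $2\le\nu\le2n+3$ and $0\le s\le2n+1$. Implied constants depend only on $n$ and the $C_\nu$.

For a weight $u$, define away from $\gamma$
\[
H_1[u]=\frac{u}{2\pi if'},\qquad H_{j+1}[u]=-\frac{H_j[u]'}{2\pi if'}.
\]
Put $\lambda_\nu=f^{(\nu)}(\gamma)/\nu!$ and $\eta_\ell=g^{(\ell)}(\gamma)/\ell!$, and for $0\le k\le2n$ put
\begin{equation}\label{varpi}
\varpi_k=\eta_k+\sum_{\ell=0}^{k-1}\eta_\ell\sum_{j=1}^{k-\ell}
\binom{-(k+1)/2}{j}\frac1{\lambda_2^{j}}
\sum_{\substack{\nu_1,\dots,\nu_j\ge3\\ \nu_1+\dots+\nu_j=k-\ell+2j}}
\lambda_{\nu_1}\cdots\lambda_{\nu_j}.
\end{equation}
Thus $\varpi_0=g(\gamma)$, and only $\lambda_2,\dots,\lambda_{2n+2}$ occur. As usual $(-1)!!=1$.

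\begin{theorem}
Let $d=\min(\gamma-\alpha,\beta-\gamma)$. Under \eqref{hyp},
\begin{equation}\label{main}
\begin{split}
\int_\alpha^\beta g\,e(f)\,dx
={}&\frac{e(f(\gamma)+\frac18)}{\sqrt{f''(\gamma)}}
\sum_{j=0}^{n}\varpi_{2j}\frac{(-1)^j(2j-1)!!}{(4\pi i\lambda_2)^j}\\
&+\Big[e(f)\sum_{j=1}^{n+1}H_j[g]\Big]_\alpha^\beta+\mathcal E,
\end{split}
\end{equation}
where
\begin{equation}\label{err}
\mathcal E\ll\frac{UM^{2n+4}}{T^{n+2}d^{2n+3}}
+\frac{U}{T^{n+1}}\Big(\frac{M^{2n+2}}{N^{2n+1}}+M\Big).
\end{equation}
\end{theorem}

\subsection*{Previous results}
The best previous result of this form that I know is that of McKee, Sun and Ye
\cite[Theorem~1.2]{MSY}. They prove \eqref{main} for $n\ge2$, for real $g$, and for $T$
above a threshold depending on $n$ and the $C_\nu$. Their bound for $\mathcal E$ is the
right side of \eqref{err} plus
\begin{equation}\label{extra}
\frac{UM^{2n+5}}{T^{n+2}N^{n+2}d^{n+2}}+\frac{UM^{2n+4}}{T^{n+2}N^{2n}d^{3}}.
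\end{equation}
Their $\varpi_k$ are the same numbers as ours (see the end of Step~1), but they leave
the binomial coefficients in \eqref{varpi} as unspecified constants $C_{k\ell j}$.
So the theorem above contains theirs.

The first-order formula is due to Huxley \cite[Lemma~5.5.6]{Hux}. Blomer, Khan and Young
\cite[Proposition~8.2]{BKY} gave a uniform expansion to all orders for smooth, compactly
supported weights. For a phase of the form $T\phi$, expansions with endpoint contributions
are classical; see Erd\'elyi \cite{Erd} and F.~W.~J.~Olver \cite{FO}, and also \cite{AD}.
The only proof of the uniform statement that I know is the one in \cite{MSY}.

\subsection*{What is new}
The main contribution is a much shorter proof. The integral minus its boundary terms is
a linear functional of $g$. We write $g$ as a combination of $2n+1$ model weights and a
remainder that vanishes to order $2n+1$ at $\gamma$. On the model weights, a single
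recurrence, \eqref{rec} below, gives the main term, the boundary terms and an exact error
together. On the remainder, we cut the integral once on each side of $\gamma$ and integrate
by parts. Section~\ref{comp} compares this with earlier arguments.

The statement also improves. The terms \eqref{extra} and the threshold for $T$ disappear,
and $n=1$ is allowed. Section~\ref{sharp} shows that each term of \eqref{err} is attained.

The ingredients are classical. Subtracting singular terms before integrating by parts is
the method of F.~W.~J.~Olver \cite{FO}. The model weights were used for numerical quadrature
by S.~Olver \cite{SO}. Formula \eqref{perron} is Perron's, and its expanded form
\eqref{varpi} is known from Laplace's method; see Nemes \cite{Nem} for the history.
Nothing from these sources is assumed below.

\section{Proof}

Replace $f(x)$ by $f(\gamma+Mx)-f(\gamma)$ and $g(x)$ by $g(\gamma+Mx)/U$. This multiplies
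$\lambda_\nu$ by $M^\nu$, $\varpi_k$ by $M^k/U$ and $H_j[g]$ by $1/(UM)$. It therefore divides
every term of \eqref{main} by $UMe(f(\gamma))$. It also divides $N$ and $d$ by $M$.
So we may assume
\[
\gamma=0,\qquad f(0)=0,\qquad M=U=1,\qquad[\alpha,\beta]\subset[-1,1].
\]
With $K=1+1/N$, we must show that
\begin{equation}\label{goal}
\mathcal E\ll T^{-n-2}d^{-2n-3}+T^{-n-1}K^{2n+1}.
\end{equation}
Put $\lambda=f''(0)=2\lambda_2\asymp T$ and $\kappa=1/(2\pi i\lambda)$, and define the linear functional
\[
L[u]=\int_\alpha^\beta u\,e(f)\,dx-\Big[e(f)\sum_{j=1}^{n+1}H_j[u]\Big]_\alpha^\beta .
\]

\subsection*{Step 1. Splitting the weight}
By Taylor's theorem, $f'=\lambda xp$ and $f=\frac12\lambda x^2q$, where
\[
p(x)=\frac1\lambda\int_0^1f''(tx)\,dt,\qquad
q(x)=\frac2\lambda\int_0^1(1-t)f''(tx)\,dt .
\]
These are averages of $f''/\lambda$. Hence $p(0)=q(0)=1$, and $p,q\asymp1$ on all of
$[\alpha,\beta]$. By \eqref{hyp}, the functions $p$ and $q$, and so any fixed real powers
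of them, are $C^{2n+1}$ with derivatives $O(1)$ up to that order.

Let $y=x\sqrt q$. Then $|y|\asymp|x|$, $f=\frac12\lambda y^2$ and $f'=\lambda yy'$, so
$y'=p/\sqrt q$. The \emph{model weights} are
\[
w_k=y^ky'=x^kp\,q^{(k-1)/2}\qquad(0\le k\le2n).
\]
They too are $C^{2n+1}$ with derivatives $O(1)$. Since $w_k=x^k+O(|x|^{k+1})$, we can choose
numbers $z_0,\dots,z_{2n}$ successively so that
\begin{equation}\label{split}
g=\sum_{k=0}^{2n}z_kw_k+r,\qquad r(0)=r'(0)=\dots=r^{(2n)}(0)=0.
\end{equation}

To find the $z_k$, write $\coef_k(v)=v^{(k)}(0)/k!$. For $0\le k,m\le2n$ we have
\[
\coef_k\big(w_m\,q^{-(k+1)/2}\big)=\delta_{k,m}.
\]
This is clear if $m\ge k$. If $\ell=k-m>0$, put $v=q^{-\ell/2}$, so that
$y^{-\ell}=x^{-\ell}v$. Then
\[
w_m\,q^{-(k+1)/2}=x^{k+1}y^{-\ell-1}y'
=-\frac{x^{k+1}}{\ell}\,(x^{-\ell}v)'=x^m\Big(v-\frac{xv'}{\ell}\Big),
\]
and $\coef_\ell(v-xv'/\ell)=0$, as required. Multiplying \eqref{split} by $q^{-(k+1)/2}$ now gives
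\begin{equation}\label{perron}
z_k=\coef_k\big(g\,q^{-(k+1)/2}\big).
\end{equation}
Since $q=1+\sum_{\nu=3}^{2n+2}(\lambda_\nu/\lambda_2)x^{\nu-2}+O(|x|^{2n+1})$, the binomial
expansion of \eqref{perron} is \eqref{varpi}. Thus $z_k=\varpi_k$.

Leibniz's rule in \eqref{perron} gives $\varpi_k\ll K^k$. Hence $r^{(2n+1)}\ll K^{2n+1}$ by
\eqref{split}, and Taylor's theorem gives
\begin{equation}\label{flat}
r^{(s)}(x)\ll K^{2n+1}|x|^{2n+1-s}\qquad(0\le s\le2n+1).
\end{equation}
(Dividing \eqref{split} by $y'$ shows that the $\varpi_k$ are the Taylor coefficients of
$g\,dx/dy$ in the variable $y$. This is how they are constructed in \cite{MSY}.)

\subsection*{Step 2. The model weights}
Let $a=y(\alpha)<0$ and $b=y(\beta)>0$, so that $|a|,|b|\gg d$. Let $E(t)=e(\lambda t^2/2)$,
and recall the Fresnel integral
\[
F=\int_{-\infty}^\infty E(t)\,dt=\frac{e(1/8)}{\sqrt\lambda}.
\]
For every integer $m$ define
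\[
J_m=\int_a^bt^mE(t)\,dt\quad(m\ge0),\qquad
J_m=-\int_{\mathbb R\setminus[a,b]}t^mE(t)\,dt\quad(m<0).
\]
Then, for every integer $m$,
\begin{equation}\label{rec}
J_m=\big[\kappa t^{m-1}E(t)\big]_a^b+(1-m)\kappa J_{m-2}+\delta_{m,0}F.
\end{equation}
To see this, integrate the identity
\[
t^mE=(\kappa t^{m-1}E)'+(1-m)\kappa t^{m-2}E.
\]
If $m\ge1$, integrate over $[a,b]$; the last term is absent when $m=1$. If $m\le0$, integrate
over $\mathbb R\setminus[a,b]$; this also shows that the improper integrals with $m=0,-1$
converge. When $m=0$, use $J_0=F-\int_{\mathbb R\setminus[a,b]}E$.

Fix $k$ with $0\le k\le2n$, and put $c_0=1$ and $c_{j+1}=(2j+1-k)\kappa c_j$. Since
$2\pi if'=yy'/\kappa$, induction on $j$ gives
\[
H_{j+1}[w_k]=c_j\kappa\,y^{k-2j-1}.
\]
So \eqref{rec} with $m=k-2j$, multiplied by $c_j$, reads
\[
c_jJ_{k-2j}-c_{j+1}J_{k-2j-2}=\big[e(f)H_{j+1}[w_k]\big]_\alpha^\beta+\delta_{k,2j}\,c_jF.
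\]
Sum over $0\le j\le n$. The left side telescopes, and $J_k=\int_\alpha^\beta w_k\,e(f)\,dx$. Hence
\begin{equation}\label{model}
L[w_k]=c_{n+1}J_{k-2n-2}+
\begin{cases}
(-\kappa)^j(2j-1)!!\,F&\text{if }k=2j,\\
0&\text{if $k$ is odd.}
\end{cases}
\end{equation}

For $m\le-2$, taking absolute values gives $J_m\ll d^{m+1}$. Using this bound for $J_{m-2}$ in
\eqref{rec} also gives $J_m\ll T^{-1}d^{m-1}$. Since $c_{n+1}\ll T^{-n-1}$ and $\varpi_k\ll K^k$,
\begin{equation}\label{tail}
\begin{split}
\varpi_kc_{n+1}J_{k-2n-2}
&\ll(Kd)^k\min\big(T^{-n-2}d^{-2n-3},\ T^{-n-1}d^{-2n-1}\big)\\
&\le T^{-n-2}d^{-2n-3}+T^{-n-1}K^{2n+1}.
\end{split}
\end{equation}
For the last line, use the first entry of the minimum if $Kd\le1$. If $Kd>1$, use the second
entry and $(Kd)^k\le(Kd)^{2n+1}$.

\subsection*{Step 3. The remainder}
Put $h=T^{-1/2}$ and $B=K^{2n+1}h^{2n+2}=T^{-n-1}K^{2n+1}$, and write $H_j=H_j[r]$. We show that
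\begin{equation}\label{rem}
L[r]\ll B.
\end{equation}
From $f'=\lambda xp$ and $|x|\le1$ we get $(1/f')^{(s)}\ll h^2|x|^{-1-s}$ for $s\le2n+1$.
Together with \eqref{flat}, Leibniz's rule and induction on $j$, this gives
\begin{equation}\label{size}
H_j^{(s)}(x)\ll B\Big(\frac{|x|}{h}\Big)^{2n+2-2j}|x|^{-s}
\qquad(j\ge1,\ s\ge0,\ j+s\le2n+2).
\end{equation}
The pair $(j,s)=(n+2,1)$ is allowed, because $n\ge1$.

The part of $L[r]$ coming from $[0,\beta]$ is
\[
L_+=\int_0^\beta r\,e(f)\,dx-e(f(\beta))\sum_{j=1}^{n+1}H_j(\beta).
\]
If $\beta\le h$, every term here is $O(B)$ by \eqref{flat} and \eqref{size}. If $\beta>h$,
integrate by parts $n+2$ times on $[h,\beta]$ to obtain
\[
L_+=\int_0^hr\,e(f)\,dx-e(f(h))\sum_{j=1}^{n+2}H_j(h)
+e(f(\beta))H_{n+2}(\beta)-\int_h^\beta H_{n+2}'\,e(f)\,dx.
\]
Again every term is $O(B)$ by \eqref{flat} and \eqref{size}; for the last one, note that
$\int_h^\infty h^2x^{-3}\,dx=\frac12$. The same argument applies on $[\alpha,0]$, with the cut
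at $-h$. This proves \eqref{rem}.

\subsection*{Conclusion}
By \eqref{split}, $L[g]=\sum_{k=0}^{2n}\varpi_kL[w_k]+L[r]$. The terms of \eqref{model} containing
$F$ contribute
\[
F\sum_{j=0}^n\varpi_{2j}(-\kappa)^j(2j-1)!!,
\]
which is the main term of \eqref{main}, since $\kappa=1/(4\pi i\lambda_2)$. What is left is
$\mathcal E$, and \eqref{tail} and \eqref{rem} give \eqref{goal}. \qed

\medskip
If instead $f''\le-T/(C_2M^2)$, apply the theorem to $-f$ and $\bar g$ and take complex conjugates.
The only changes in \eqref{main} are that $\frac18$ becomes $-\frac18$ and $\sqrt{f''(\gamma)}$
becomes $\sqrt{|f''(\gamma)|}$.

\section{Both error terms are attained}\label{sharp}

Take $M=U=1$, $f(x)=Tx^2/2$ and $[\alpha,\beta]=[-d,d]$ with $d\le\frac12$.

First let $g=1$. Then $g=w_0$, and \eqref{model} gives
$\mathcal E=(2n+1)!!\,\kappa^{n+1}J_{-2n-2}$. By \eqref{rec} and the bound
$J_{-2n-4}\ll T^{-1}d^{-2n-5}$,
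\[
J_{-2n-2}=2\kappa\,d^{-2n-3}e(Td^2/2)+O(T^{-2}d^{-2n-5}).
\]
So $|\mathcal E|\asymp T^{-n-2}d^{-2n-3}$ whenever $Td^2$ is large enough.

Next let $d=\frac12$, $T\ge16$ and $h=T^{-1/2}\le N\le1$. Fix a real
$\psi\in C_c^\infty((1,2))$ with $I=\int\psi(t)e(t^2/2)\,dt\ne0$, and let
$g(x)=(h/N)^{2n+1}\psi(x/h)$. Since $h/N\le1$, the bounds \eqref{hyp} hold with constants
depending only on $n$ and $\psi$. All main and boundary terms vanish, so
$\mathcal E=I\,T^{-n-1}N^{-2n-1}$. This has the size of the second term of \eqref{err}.

\section{Comparison with earlier arguments}\label{comp}

The proof in \cite{MSY} has four main parts, and none of them is needed here.
\begin{enumerate}
\item It re-expands the derivatives of $f$, $g$ and $g\,dx/dy$ in powers of $y$, through five
lemmas. Step~1 never inverts $y(x)$, and it obtains all the bounds \eqref{flat} from one bound
for $r^{(2n+1)}$.
\item Those expansions are valid only near $\gamma$. The two outer intervals therefore need a
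separate higher-order first derivative test, whose proof is omitted there, and the boundary terms
must be matched at the junctions. The splitting \eqref{split} holds on all of $[\alpha,\beta]$.
\item It evaluates the model integrals through the asymptotic expansion of the probability
integral. The recurrence \eqref{rec} replaces this: the main term appears at the one step where
the exponent passes through $0$.
\item It bounds the remainder by the first and second derivative tests and a dyadic
decomposition. Step~3 integrates by parts and takes absolute values.
\end{enumerate}

The classical treatments use more machinery than Section~2, and they need further work to give
\eqref{err}. Erd\'elyi's method \cite{Erd}, carried out in full in \cite{AD}, uses a smooth
cut-off, inverse substitutions and repeated primitives along complex rays. Its error involves
derivatives of the cut-off and of the inverse functions.

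F.~W.~J.~Olver's method \cite{FO} is the closest to ours. It uses incomplete gamma functions, and
it expresses the error through the total variation of an auxiliary function, which must then be
estimated. The corresponding function here is $H_{n+1}[r]$. For it, \eqref{size} gives only
$H_{n+1}'\ll B/|x|$, which is not integrable at $0$. The cut at $h$ and the one extra integration
by parts avoid this difficulty without a further derivative of $g$ or a logarithmic loss.

Finally, the Fourier-transform arguments of \cite{BKY} and \cite[Theorem~7.7.5]{Hor} assume
compact support. For an error $O(T^{-n-1})$, the latter also asks for $f\in C^{3n+4}$ and
$g\in C^{2n+2}$.

\end{document}
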